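\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Asymptotics of the refined DT invariants of $\C^3$ in every degree.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give asymptotic formulas for the individual refined Donaldson--Thomas invariants of $\C^3$, in any fixed rank, which cover all cohomological degrees. They sharpen Morrison's Gaussian limit law to a local law with an optimal range, and they reveal a phase transition in the upper tail. We also prove that the invariants are unimodal when the number of points is large, and we find the degree at which they become log-concave. The proof is a two variable circle method in which one factor of the refined MacMahon function is treated exactly.
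\end{abstract}

\maketitle

\section{Introduction.}

The BPS states of a Calabi--Yau threefold are expected to form an algebra \cite{hm}, for which the cohomological Hall algebra \cite{ks} is a mathematical model. For $\C^3$ with one D6-brane the relevant moduli spaces are the Hilbert schemes $\Hilb^n(\C^3)$. With $r$ branes they are the Quot schemes of length $n$ quotients of $\mathcal O^{\oplus r}$. The refined DT invariants are the coefficients of the virtual Poincar\'e polynomials of these spaces. By \cite{bbs} for $r=1$, and by \cite{crr} in general, their generating series is the case $\delta=3$ of
\[ M_{\delta,r}(t,q)=\prod_{m\ge1}\prod_{i=0}^{rm-1}\frac1{1-q^{\delta+2i+1-rm}t^m}. \]
For $r=1$ this series counts plane partitions by their size and by the statistic $\delta w_0+w_+-w_-$, where $w_0,w_+,w_-$ are the sums of the entries on, above and below the diagonal \cite{or}.

Let $D_n$ be the random variable for which $\Prob(D_n=d)$ is proportional to the coefficient of $t^nq^d$. Hausel conjectured that for large $n$ the plot of the refined invariants is a bell curve. Morrison \cite{m} for $r=1$, and Cazzaniga, Ralaivaosaona and Ricolfi \cite{crr} for $\delta=3$ and all $r$, proved that $n^{-2/3}D_n$ converges in distribution to the Gaussian with
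\[ \mu=\delta r^{1/3}\zeta(2)/(2\zeta(3))^{2/3}\quad\text{and}\quad\sigma^2=r^{5/3}/(2\zeta(3))^{1/3}. \]
This controls sums of about $n^{2/3}$ consecutive invariants near the centre. It does not give the size of any one invariant, and it does not show that the plot has a single peak. Here we do both, over the whole range of degrees.

Fix integers $r\ge1$ and $\delta\ge0$; negative $\delta$ is covered by $q\mapsto q^{-1}$. Let $g=1$ if $\delta$ is odd and $g=2$ if $\delta$ is even, and put
\[ p=g(\delta+1)/2,\qquad R=gr,\qquad \kappa=R+\max(p-g,0). \]
Note that $\gcd(p,g)=1$. In the DT case $g=1$, $p=2$, $R=r$ and $\kappa=r+1$. A \emph{part} is a pair $v=(m,j)$ with $m\ge1$, $j=p+gi$ and $0\le i<rm$. Let $b(n,k)$ be the number of multisets of parts with sum $(n,k)$. Then $b(n,k)$ is the coefficient of $t^nq^d$ for $d=2k/g-rn$, and it vanishes unless $0<k\le\kappa n$. We write
\[ \ell=\kappa n-k,\qquad y=\frac d{rn}=\frac{2k}{Rn}-1,\qquad y_c=\frac R{2\kappa-R}. \]
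Thus $-1<y\le1/y_c$. We have $y_c=r/(r+\delta-1)$ for $\delta\ge2$, and $y_c=1$ for $\delta\le1$.

The part $v_0=(1,p+R-g)$ plays a special role. On the sector $\D=\{(\beta,\gamma):\beta>0,\ \beta+\kappa\gamma>0\}$ put
\[ E(v)=\beta m+\gamma j,\qquad F(\beta,\gamma)=-\sum_v\log(1-e^{-E(v)}), \]
and let $F^*$ be the same sum with $v_0$ left out. For $0<k<\kappa n$ the function $F+\beta n+\gamma k$ attains its minimum $S(n,k)$ at a unique \emph{saddle point}. At that point let $H$ be the Hessian of $F^*$, let $\epsilon=E(v_0)$, and put
\[ s=\frac1{e^\epsilon-1},\qquad \tau=(v_0^TH^{-1}v_0)^{-1/2},\qquad \Theta=(1-e^{-\epsilon})\sum_{i\ge0}e^{-i\epsilon-(i-s)^2/(2\tau^2)}. \]

\begin{thm}\label{main} Fix $\eta>0$.
\begin{enumerate}
\item[(a)] If $1\le k\le n^{1/3}$ then
\[ b(n,k)=\Big(1+O\Big(\frac{k^3}n\Big)\Big)\sum_h\frac{n^{h-1}}{h!\,(h-1)!}\binom{h-1+(k-ph)/g}{h-1}, \]
where the sum is over the $h\ge1$ with $(k-ph)/g\in\Z_{\ge0}$.
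\item[(b)] There is a constant $\ell_0$ with the following property. Let $k\ge n^{3/10}$ and $\ell\ge\ell_0$, and if $\delta\le1$ assume also that $k\le(1-\eta)Rn$. Then
\[ b(n,k)=\big(1+O(\min(k,\ell)^{-1/4})\big)\frac{\Theta\,e^{S(n,k)}}{2\pi\sqrt{\det H}}, \]
and $b(n,k)^2>b(n,k-1)b(n,k+1)$.
\item[(c)] If $\delta\ge2$ and $0\le\ell\le n/2$ then $b(n,k)=b_\infty(\ell)$, where
\[ \sum_{\ell\ge0}b_\infty(\ell)z^\ell=\prod_{v\ne v_0}(1-z^{\kappa m-j})^{-1}. \]
\end{enumerate}
\end{thm}

For $\delta\ge2$, and so for the DT invariants, this determines every coefficient with relative error $O(n^{-3/40})$. The same holds for $\delta=0$ by the symmetry $d\mapsto-d$. For $\delta=1$ the top of the range is left out.

Near the centre we obtain Hausel's bell curve pointwise. Put $a=r\zeta(3)$.

\begin{thm}\label{local} Let $x=(d-\mu n^{2/3})/(\sigma n^{2/3})$. Uniformly for the degrees $d=2k/g-rn$ with $|d|\le n^{7/8}$,
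\[ \Prob(D_n=d)\sim\frac2{g\sigma n^{2/3}\sqrt{2\pi}}\exp\Big(-\frac{x^2}2-\frac{(2a)^{1/3}}6n^{2/3}y^4\Big). \]
In particular the Gaussian density gives the correct asymptotics for $d=o(n^{5/6})$, and it fails to do so for $|d|\asymp n^{5/6}$.
\end{thm}

Summing over $d$ recovers the two limit laws quoted above for integer $\delta$. Further out there is a phase transition at $y=y_c$. Let $\Phi$ be the standard normal distribution function, and let
\[ I(y)=3\Big(\frac a4\Big)^{1/3}\Big(1-y^2+\frac{\max(y-y_c,0)^2}{1-y_c^2}\Big)^{1/3}, \]
where the last term is omitted if $\delta\le1$.

\begin{thm}\label{tails} Let $n\to\infty$.
\begin{enumerate}
\item[(a)] $\log b(n,k)\sim I(y)n^{2/3}$, uniformly for $y$ in compact subsets of $(-1,1/y_c)$.
\item[(b)] If $\delta\ge2$ then $b(n,k)=b_\infty(\ell)(\Phi(\xi)+o(1))$ uniformly in $k$, where
\[ \xi=\frac{(2a)^{1/6}}{(1-y_c^2)^{5/6}}\,n^{1/3}(y-y_c)-\frac{\delta\zeta(2)}{\sqrt{2a(1-y_c^2)}}. \]
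\end{enumerate}
\end{thm}

The last result describes the shape of the whole plot.

\begin{thm}\label{shape} Let $\delta=3$, fix $\eta>0$, and put $k_n=n^{1/4}(\frac12\log n)^{1/2}$. For all sufficiently large $n$ the sequence of refined DT invariants $b(n,k)$, $2\le k\le(r+1)n$, is unimodal. Moreover, for $3\le k\le(r+1)n-\ell_0$ the number
\[ b(n,k)^2-b(n,k-1)b(n,k+1) \]
is positive if $k$ is even or $k\ge(1+\eta)k_n$. It is negative if $k$ is odd and $k\le(1-\eta)k_n$.
\end{thm}

Unimodality can fail for small $n$, as Example \ref{counter} shows.

The closest earlier work on individual coefficients concerns bipartite partitions, of which $r=\delta=1$ is a variant. Their asymptotics in various ranges are due to Auluck, Nanda, Wright \cite{w2} and Bureaux \cite{b}; see \cite{b} for the history. Like Bureaux we use independent geometric multiplicities and a local limit theorem, a method that goes back to Fristedt \cite{f} and B\'aez-Duarte \cite{bd}. The count in Theorem \ref{main}(a) follows an idea of Erd\H os and Lehner \cite{el}. Unimodality was deduced from uniform asymptotics by Szekeres \cite{sz}, for partitions with a given number of parts, and related uses of local limit theorems appear in \cite{cjz,mpp}. What is different here is that for $\delta\ge2$ the saddle point runs into the pole coming from $v_0$. This is a form of Bose--Einstein condensation, compare \cite{mn}, and it produces the factor $\Theta$.

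\section{Setup.}

Implied constants, and the positive constants $c$ and $C$, depend only on $r,\delta,\eta$. The values of $c$ and $C$ may change from line to line. We first dispose of the two ends of the range, where direct counting is enough.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Prescribe the number $h_j$ of parts with second coordinate $j$, so that $\sum jh_j=k$, and let $h=\sum h_j\le k$. Let $Z$ be the number of multisets of this type with sum $(n,k)$. The pair $(m,p+gi)$ is a part exactly when $m\ge\lfloor i/r\rfloor+1$. After subtracting these lower bounds, $Z$ counts families of multisets of nonnegative integers, of cardinalities $h_j$, with a certain total $n'\in[n-k,n]$. We have
\[ \binom{n'+h-1}{h-1}\le Z\prod_jh_j!\le\binom{n'+k^2+h-1}{h-1}. \]
The first inequality comes from ordering each multiset. For the second, add $0,1,\dots,h_j-1$ to the entries of the $j$th multiset in increasing order, which makes them distinct. Both bounds equal $(1+O(k^3/n))n^{h-1}/(h-1)!$. For given $h$, the sum of $h!/\prod h_j!$ over all types is the number of solutions of $i_1+\dots+i_h=(k-ph)/g$ in nonnegative integers. This gives the formula.
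\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For $\delta\ge2$ we have $p-g\ge1$ and $v_0=(1,\kappa)$. Every other part satisfies $\kappa m-j\ge m/2$. This is clear for $m=1$, and for $m\ge2$ it follows from $\kappa m-j\ge(p-g)(m-1)$. Deleting all copies of $v_0$ gives
\begin{equation}\label{delete}
b(n,k)=\#\Big\{\text{multisets of parts }v\ne v_0:\ \sum(\kappa m-j)=\ell,\ \sum m\le n\Big\}.
\end{equation}
The last condition is automatic when $\ell\le n/2$.
\end{proof}

Put $\alpha=\beta+R\gamma$. Each part can be written uniquely as
\begin{equation}\label{param}
v=(1+x_1+x_2,\ p+Rx_1+gx_3),\qquad x_1,x_2\ge0,\quad0\le x_3<r,
\end{equation}
and therefore
\begin{equation}\label{f}
f(\beta,\gamma):=\sum_ve^{-E(v)}=\frac{e^{-\beta-p\gamma}\sum_{x=0}^{r-1}e^{-gx\gamma}}{(1-e^{-\alpha})(1-e^{-\beta})}.
\end{equation}
The function $F$ is positive and strictly convex on $\D$, and it tends to infinity at the boundary. For real $n,k$ with $0<k<\kappa n$, the form $\beta n+\gamma k$ is positive on $\overline\D\setminus\{0\}$. So the saddle point exists and is unique. The function $S$ is concave, $\partial S/\partial k=\gamma$, and $b(n,k)\le e^{S(n,k)}$.

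Let $\kappa^*=\kappa-\frac12$ if $\delta\ge2$, and let $\kappa^*=\kappa$ otherwise. Then $j\le\kappa^*m$ for all $v\ne v_0$. So $F^*$ is defined and convex on the sector $\D^*=\{\beta>0,\ \beta+\kappa^*\gamma>0\}$, which contains $\D$.

Give each part $v$ an independent geometric multiplicity with ratio $e^{-E(v)}$. Let $G$ be the multiplicity of $v_0$, and let $Y\in\Z^2$ be the sum of all other parts counted with multiplicity. The vector $Y$ makes sense on all of $\D^*$, with mean $-\nabla F^*$ and covariance $H$. Write $P(z)=\Prob(Y=z)$. At the saddle point of $(n,k)$ we have
\begin{equation}\label{mean}
\E G=s,\qquad(n,k)=\E Y+sv_0,\qquad\Theta=\E e^{-(G-s)^2/(2\tau^2)},
\end{equation}
and for every integer $k'$
\begin{equation}\label{Q}
Q(k'):=\sum_{i\ge0}\Prob(G=i)\,P\big((n,k')-iv_0\big)=b(n,k')\,e^{-S(n,k)-\gamma(k'-k)}.
\end{equation}
Our plan is to approximate $P$ by a Gaussian density and to keep the law of $G$ exactly. For this we need to know where the saddle point is. Put $a'=\delta\zeta(2)/2$.

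\begin{lem}\label{expand} Let $\beta\to0$ with $\gamma/\beta$ in a compact subset of $(-1/\kappa^*,\infty)$. Then
\[ F^*=\frac a{\alpha\beta}+a'\Big(\frac1\alpha-\frac1\beta\Big)+O\Big(\log\frac1\beta\Big). \]
This may be differentiated, each derivative multiplying the error by $O(1/\beta)$.
\end{lem}

\begin{proof}
We have $F^*=\sum_{h\ge1}h^{-1}f^*(h\beta,h\gamma)$, where $f^*=f-e^{-E(v_0)}$. For $h\le1/\beta$, formula \eqref{f} gives
\[ f(h\beta,h\gamma)=\frac{\sum_{x=0}^{r-1}e^{-h\gamma(p+gx-R/2)}}{4\sinh(h\alpha/2)\sinh(h\beta/2)}=\frac r{h^2\alpha\beta}+\frac\delta{2h}\Big(\frac1\alpha-\frac1\beta\Big)+O(1), \]
because the average of $p+gx-R/2$ is $g\delta/2$. The same expansion holds for $f^*$. For $h>1/\beta$ we have $f^*(h\beta,h\gamma)\ll e^{-ch\beta}$, since $E(v)\gg\beta m$ for $v\ne v_0$. Now sum over $h$. These estimates persist under complex perturbations of $(\beta,\gamma)$ of size $c\beta$, so Cauchy's inequalities give the derivatives.
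\end{proof}

It is convenient to put $U=k/R=n(1+y)/2$ and $V=n-U$, so that $\beta n+\gamma k=\alpha U+\beta V$. In these coordinates $\D$ is the sector $\beta>0$, $\alpha>\varrho\beta$, where $\varrho=(1-y_c)/(1+y_c)$.

\begin{lem}\label{bulk} Let $n\to\infty$ and $y\to y_\infty\in(-1,1/y_c)$. Then $S(n,k)\sim I(y_\infty)n^{2/3}$. If $y_\infty<y_c$, the saddle point satisfies $\alpha U\sim\beta V\sim(aUV)^{1/3}$.
\end{lem}

\begin{proof}
Put $(\alpha,\beta)=n^{-1/3}(\alpha',\beta')$. By Lemma \ref{expand}, $n^{-2/3}(F^*+\alpha U+\beta V)$ converges locally uniformly on $\D^*$ to the strictly convex function
\[ L=\frac a{\alpha'\beta'}+\frac{1+y_\infty}2\alpha'+\frac{1-y_\infty}2\beta'. \]
The same is true on $\D$ with $F$ in place of $F^*$. If $y_\infty<y_c$ then $L$ has a critical point in $\D$, where its three terms are equal and $L=I(y_\infty)$. By convexity the rescaled saddle points converge to it.

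If $y_\infty\ge y_c$ then $\delta\ge2$, and the minimum of $L$ on $\overline\D$ lies on the ray $\alpha'=\varrho\beta'$, which is inside $\D^*$. Its value is
\[ 3\Big(\frac{a(1-y_cy_\infty)^2}{4(1-y_c^2)}\Big)^{1/3}=I(y_\infty). \]
Convexity and $F\ge F^*$ give the lower bound for $S$. Evaluating at nearby points of $\D$ gives the upper bound.
\end{proof}

Call $(n,k)$ \emph{admissible} if $k\ge n^{1/5}$, $\ell\ge\ell_0$ and, when $\delta\le1$, $k\le(1-\eta)Rn$. Here $\ell_0$ is a sufficiently large constant.

\begin{lem}\label{regular} The saddle point of an admissible pair satisfies
\begin{equation}\label{hyp}
\alpha\gg\beta,\qquad E(v)\gg\beta m+\alpha j\quad\text{for all }v\ne v_0,
\end{equation}
and $\beta\to0$ as $\ell\to\infty$. If $\delta\ge2$, then \eqref{hyp} also holds on the ray $\alpha=\varrho\beta$.
\end{lem}

\begin{proof}
If $\delta\ge2$ then $\varrho>0$ and $\alpha\ge\varrho\beta$. If $\delta\le1$, Lemma \ref{bulk} gives $\alpha\asymp\beta$ for $-\frac12\le y\le1-2\eta$, and it gives $\gamma>0$ at $y=-\frac12$. Since $\gamma$ decreases with $k$, we have $\alpha>\beta$ for $y<-\frac12$.

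If $\gamma\ge0$ then $\beta m\le E(v)$ and $\alpha j=\beta j+R\gamma j\le\kappa E(v)$. If $\gamma<0$ then $\alpha<\beta$, and $E(v)\ge(\beta+\kappa^*\gamma)m\gg\beta m$ for $v\ne v_0$. This proves \eqref{hyp}.

Finally $\ell=\sum_v(\kappa m-j)/(e^{E(v)}-1)$ by \eqref{mean}. The part $v_0$ contributes nothing if $\delta\ge1$, while $E(v_0)\gg\beta$ if $\delta=0$. So $\ell$ stays bounded if $\beta$ stays away from zero.
\end{proof}

\section{Proof.}

Let $(\beta,\gamma)$ satisfy \eqref{hyp}, with $\beta$ small. The two coordinates of a typical part have sizes $B$ and $A$, and the number of parts has size $N$, where
\[ A=1+\frac1\alpha,\qquad B=\frac1\beta,\qquad N=ABe^{-p\gamma}. \]
Note that $A\ll B$, and that $f\asymp N$ by \eqref{f}. We also put $\lambda=Be^{-(p+g)\gamma}$, and we use the norm $\|w\|^2=B^2|w_1|^2+A^2|w_2|^2$ on $\C^2$. The first two lemmas deal with the major and the minor arcs.

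\begin{lem}\label{major} The function $\Psi(w)=\log\E e^{w\cdot Y}$ is holomorphic and $O(N)$ on a ball $\|w\|\le c_1$, where $c_1>0$ is a constant.
\end{lem}

\begin{proof}
Let $\rho=m/B+j/A$. By \eqref{hyp} we can choose $c_1$ so that $|w\cdot v|\le c_1\rho\le E(v)/2$ for $v\ne v_0$. Since $1/(e^x-1)\le e^{-x}(1+1/x)$, the part $v$ contributes to $|\Psi|$ at most
\[ \frac{c_1\rho}{e^{E(v)-c_1\rho}-1}\le(1+c_1\rho)e^{-E(v)+c_1\rho}\le e^{-E(v)+2c_1\rho}. \]
Hence $|\Psi|\le f(\beta-2c_1/B,\gamma-2c_1/A)$. For small $c_1$ this shift reduces $\alpha$ and $\beta$ by at most a half, and it changes $\gamma$ by $O(1)$. So $|\Psi|\ll N$ by \eqref{f}.
\end{proof}

Let $\widehat P(\theta)=\E e^{\ii\theta\cdot Y}$ for $\theta\in(\mathbb R/2\pi\Z)^2$. Define a finite subset $\Zc$ of this torus by $\Zc=\{0\}$ if $\gamma\le1$, and $\Zc=\{(0,2\pi h/p):h\in\Z\}$ if $\gamma>1$. Distances on the torus are measured with $\|\cdot\|$.

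\begin{lem}\label{minor} We have $|\widehat P(\theta)|\le e^{-W(\theta)}$, where
\[ W(\theta):=\sum_{v\ne v_0}e^{-E(v)}(1-\cos\theta\cdot v)\gg N\min\big(1,\dist(\theta,\Zc)^2\big). \]
Within distance $c$ of a nonzero point of $\Zc$ we also have $W(\theta)\gg\lambda$.
\end{lem}

\begin{proof}
The first inequality follows from
\[ -\log|\widehat P(\theta)|=\sum_{v\ne v_0}\sum_{h\ge1}h^{-1}e^{-hE(v)}(1-\cos h\theta\cdot v). \]
Choose a random part $X$ among those with $x_2\ge1$ in \eqref{param}, with probability proportional to $e^{-E(X)}$. These parts exclude $v_0$ and have total weight $e^{-\beta}f\asymp N$. So $W\gg N\omega$, where $\omega=\E(1-\cos\theta\cdot X)$. We may assume that $\omega$ is less than a small constant, and we must show that $\dist(\theta,\Zc)\ll\sqrt\omega$.

The variables $x_1,x_2,x_3$ are independent, $x_1$ and $x_2-1$ are geometric with ratios $e^{-\alpha}$ and $e^{-\beta}$, and
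\begin{equation}\label{phase}
\theta\cdot X=(x_2+1)\theta_1+x_1(\theta_1+R\theta_2)+(p+gx_3)\theta_2.
\end{equation}
Write $[\vartheta]$ for the distance from $\vartheta$ to $2\pi\Z$. We have
\[ 1-\omega\le|\E e^{\ii x_2\theta_1}|=\big(1+\sin^2(\theta_1/2)/\sinh^2(\beta/2)\big)^{-1/2}, \]
and so $B[\theta_1]\ll\sqrt\omega$.

Suppose that $\gamma\le1$. The same argument applied to $x_1$ gives $A[\theta_1+R\theta_2]\ll\sqrt\omega$, and hence $A[R\theta_2]\ll\sqrt\omega$. Now $\E|e^{\ii\theta\cdot X}-1|^2=2\omega$, $\E x_1^2\ll A^2$ and $\E x_2^2\ll B^2$, and each value of $x_3$ has probability $\gg1$. The triangle inequality in $L^2$, applied to \eqref{phase}, gives $[(p+gx)\theta_2]\ll\sqrt\omega$ for $0\le x<r$. The integers $R$ and $p+gx$ have no common factor, so $[\theta_2]\ll\sqrt\omega$. Since this is small, $A[\theta_2]=A[R\theta_2]/R\ll\sqrt\omega$, as required.

Suppose that $\gamma>1$. Then $A\asymp1$, and the event $x_1=x_3=0$ has probability $\gg1$. The triangle inequality on this event gives $[p\theta_2]\ll\sqrt\omega$, as required.

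For the last claim, take the parts $(m,p+g)$ with $2\le m\le B$. Their total weight is $\gg\lambda$. Near the point $(0,2\pi h/p)\ne0$ their phases are within $O(c)$ of $2\pi hg/p$, which is not in $2\pi\Z$.
\end{proof}

Cauchy's inequalities applied to Lemma \ref{major} give the upper bounds in
\begin{equation}\label{moments}
\E Y_1\asymp NB,\qquad\E Y_2\asymp NA,\qquad\theta^TH\theta\asymp N\|\theta\|^2\quad(\theta\in\mathbb R^2).
\end{equation}
The lower bounds follow from $\E Y\ge e^{-\beta}f\,\E X$ in each coordinate, and from $\theta^TH\theta\ge2W(\theta)$ for small $\theta$.

Let $\langle z,z'\rangle_H=z^TH^{-1}z'$, with norm $|z|_H$, and let $u=(0,1)$. Let $\varphi$ be the Gaussian density with mean $\E Y$ and covariance $H$, and let $\varphi_0=(2\pi\sqrt{\det H})^{-1}$ be its maximum. By \eqref{moments},
\[ \varphi_0\asymp(NAB)^{-1},\qquad\tau=|v_0|_H^{-1}\asymp|u|_H^{-1}\asymp A\sqrt N. \]

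\begin{lem}\label{sizes} At the saddle point of an admissible pair, $N\gg\min(k,\ell)^{2/3}$ and $B\ll N^4$. If $\gamma\ge0$ then $s\ll A$. If $\gamma\le1$ then $k\gg\sqrt n$. If $\gamma>1$ then
\[ N\asymp\tau^2\asymp k,\qquad B\asymp n/k,\qquad e^{-p\gamma}\asymp k^2/n,\qquad\lambda\asymp k(k^2/n)^{g/p}. \]
\end{lem}

\begin{proof}
Suppose that $\gamma\ge0$. Then $\epsilon\gg\alpha$ and $\epsilon\ge p\gamma$, so $s\ll Ae^{-p\gamma}\le\min(A,N)$. By \eqref{mean} and \eqref{moments} we get $n\asymp NB$ and $k\asymp NA$. If $\gamma>1$ then $A\asymp1$, and all the claims follow, using $n/k\le k^4$. If $0\le\gamma\le1$ then $N\asymp AB$, which gives $k\ll N^{3/2}$, $B\ll N$ and $k^2\gg n$.

Suppose that $\gamma<0$. Then $A\asymp B$ and $N\asymp B^2$, so $k\asymp NB+s\asymp n$. The part $v_0$ contributes $O(B)$ to $\ell$, so $\ell\ll NB\asymp N^{3/2}$.
\end{proof}

In particular $N$ is large when $\ell_0$ is. Now write $P(z)=(2\pi)^{-2}\int\widehat P(\theta)e^{-\ii\theta\cdot z}d\theta$. The \emph{major arcs} are the balls of radius $N^{-2/5}$ about the points of $\Zc$. Let $P''(z)$ be the contribution of the major arcs about nonzero points, and let $P'=P-P''$. Put $\chi=e^{-c\lambda}$ if $\gamma>1$ and $p\ge2$, and $\chi=0$ otherwise. To study log-concavity we need the differences
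\[ \Delta_0P=P,\quad\Delta_1P(z)=\tfrac12\big(P(z+u)-P(z-u)\big),\quad\Delta_2P(z)=P(z+u)-2P(z)+P(z-u). \]

\begin{lem}\label{llt} Assume \eqref{hyp}, that $N$ is large, and that $B\ll N^4$. Uniformly for $z\in\Z^2$ and $h=0,1,2$,
\[ \Delta_hP'(z)=\partial_2^h\varphi(z)+O(\varphi_0\tau^{-h}N^{-1/2}),\qquad P''(z)\ll\varphi_0\chi,\qquad P(z)\ll e^{-|z-\E Y|_H}. \]
\end{lem}

\begin{proof}
Off the major arcs, Lemma \ref{minor} gives $|\widehat P|\le e^{-cN^{1/5}}$. This is negligible because $A\ll B\ll N^4$. On the major arc about a point $\theta_*\ne0$ it gives $|\widehat P|\le e^{-c\lambda-cN\|\theta-\theta_*\|^2}$, and this bounds $P''$.

On the major arc about $0$, Lemma \ref{major} gives
\[ \widehat P(\theta)=e^{\ii\theta\cdot\E Y-\theta^TH\theta/2}\big(1+O(N\|\theta\|^3)\big). \]
The operator $\Delta_h$ multiplies the integrand by $(-\ii\theta_2)^h(1+O(\|\theta\|^2))$. The main term integrates to $\partial_2^h\varphi(z)$, up to a negligible Gaussian tail. The error is
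\[ \ll\int_{\mathbb R^2}(\|\theta\|/A)^h\big(N\|\theta\|^3+\|\theta\|^2\big)e^{-cN\|\theta\|^2}d\theta\ll\varphi_0\tau^{-h}N^{-1/2}. \]

For the last bound take $w=H^{-1}(z-\E Y)/|z-\E Y|_H$. Then $\|w\|\asymp N^{-1/2}$, so $\Psi(w)=w\cdot\E Y+O(1)$. Now use $P(z)\le e^{\Psi(w)-w\cdot z}$.
\end{proof}

Next we sum over the multiplicity of $v_0$. Work at the saddle point of an admissible pair, and put
\[ z_i=(n,k)-iv_0=\E Y+(s-i)v_0,\qquad\G(x)=\sum_{i\ge0}\Prob(G=i)\,\varphi(z_i+xu). \]
Then $\G(0)=\varphi_0\Theta$ by \eqref{mean}.

\begin{lem}\label{sum} We have $\Theta\gg\min(1,\tau/(s+1))$. For $h=0,1,2$ we have $\G^{(h)}(0)\ll\varphi_0\Theta\tau^{-h}$ and
\[ \Delta_hQ(k)=\G^{(h)}(0)+O\big(\varphi_0\Theta(\tau^{-h}N^{-1/2}+\chi)\log N\big). \]
Moreover $-(\log\G)''(0)\asymp\tau^{-2}$.
\end{lem}

\begin{proof}
We have $\Prob(G=i)\le1/(s+1)$ for all $i$. Since $\epsilon s\le1$, we also have $\Prob(G=i)\ge e^{-1}/(s+1)$ for $0\le i\le s$. The terms with $s-\tau\le i\le s$ give the lower bound for $\Theta$. It follows that
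\begin{equation}\label{interval}
\text{$G$ lies in any given interval of length $\tau$ with probability $O(\Theta)$.}
\end{equation}
As $|z_i-\E Y|_H=|i-s|/\tau$, we have $\partial_2^h\varphi(z_i)\ll\varphi_0\tau^{-h}e^{-|i-s|/\tau}$. With \eqref{interval} this bounds $\G^{(h)}(0)$.

For $|i-s|\le C\tau\log N$ apply the first two estimates of Lemma \ref{llt}. These $i$ have total probability $O(\Theta\log N)$, which gives the stated error. By \eqref{interval} and the third estimate, the other $i$ contribute $O(\Theta N^{-C})$. This is negligible when $C$ is large.

For the last claim, let $J$ be the random variable on $\Z_{\ge0}$ whose law is proportional to $\Prob(G=i)e^{-(i-s)^2/(2\tau^2)}$. Let $\psi$ be the angle between $u$ and $v_0$ for $\langle\cdot,\cdot\rangle_H$. Expanding the exponent of $\varphi$ gives
\[ -(\log\G)''(0)=|u|_H^2\big(1-\tau^{-2}\cos^2\psi\,\Var J\big). \]
We must show that the bracket is bounded away from zero. If $s+1\le c_2\tau$ for a small enough constant $c_2$, then $\Theta\gg1$ and
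\[ \Var J\le\E(J-s)^2\le\frac{\Var G}\Theta=\frac{s(s+1)}\Theta\le\frac{\tau^2}2. \]

Otherwise $\gamma<0$, by Lemma \ref{sizes}. Then $A\asymp B$, so $|\cdot|_H$ is comparable to a multiple of the Euclidean norm, and $\sin^2\psi\gg1$. Also $\epsilon\tau\ll1$. The variable $J/\tau$ lives on $\tau^{-1}\Z_{\ge0}$ with weights proportional to $e^{-(x-x_0)^2/2}$, where $x_0=s/\tau-\epsilon\tau\ge-C$. By comparing sums with integrals, its variance is within $O(1/\tau)$ of that of a standard normal variable conditioned to exceed $-x_0$. The latter variance is $1-\nu(\nu+x_0)<1$, where $\nu>\max(0,-x_0)$ is the conditional mean. So the bracket is at least $\sin^2\psi-O(1/\tau)\gg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $\chi\ne0$ then $p\ge2$, so $g/p\le2/3$. For $k\ge n^{3/10}$, Lemma \ref{sizes} then gives $\lambda\gg n^{1/30}$, and $\chi$ is smaller than any power of $n$. The asymptotic formula follows from \eqref{Q}, from Lemma \ref{sum} with $h=0$, and from $N\gg\min(k,\ell)^{2/3}$.

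For log-concavity use the identity
\begin{equation}\label{turan}
Q(k)^2-Q(k-1)Q(k+1)=(\Delta_1Q)^2-Q\,\Delta_2Q-\tfrac14(\Delta_2Q)^2.
\end{equation}
By \eqref{Q} the left side has the sign of $b(n,k)^2-b(n,k-1)b(n,k+1)$. Whenever $\chi\log N=o(\tau^{-2})$, Lemma \ref{sum} shows that the right side is
\[ \G(0)^2\big(-(\log\G)''(0)+o(\tau^{-2})\big)>0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $|y|\le n^{-1/8}$. By Lemma \ref{bulk}, $\alpha\sim\beta\sim(2a/n)^{1/3}$. So $s\ll n^{1/3}$ and $\tau\asymp n^{2/3}$, and hence $\Theta\to1$. By Lemma \ref{expand}, $\det H$ is asymptotic to a fixed multiple of $n^{8/3}$. Theorem \ref{main}(b) therefore gives
\[ b(n,k)\sim C_*n^{-4/3}e^{S} \]
for a constant $C_*$. It remains to expand $S$ as a function of the real variable $y$.

Put $\Lambda=a/(\alpha\beta)$ and $\Lambda_*=(a/4)^{1/3}n^{2/3}$. By Lemma \ref{expand} the saddle point equations read
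\[ \alpha U=\Lambda+a'/\alpha+O(\log n),\qquad\beta V=\Lambda-a'/\beta+O(\log n). \]
They show that $1/\alpha-1/\beta=(U-V)/\Lambda+O(1)\ll n^{1/3}|y|+1$. Multiplying them, and using $aUV=\Lambda_*^3(1-y^2)$, we get
\[ \Lambda=\Lambda_*(1-y^2)^{1/3}+O(n^{1/3}|y|+\log n). \]
Therefore
\begin{align*}
\frac{dS}{dy}=\frac n2(\alpha-\beta)&=\frac{n\Lambda}2\Big(\frac1U-\frac1V\Big)+\frac{a'n}2\Big(\frac1{\alpha U}+\frac1{\beta V}\Big)+O(\log n)\\
&=-\frac{2\Lambda_*y}{(1-y^2)^{2/3}}+\frac{a'n}{\Lambda_*}+O(n^{1/3}y^2+\log n).
\end{align*}
Integrating from $0$, and using $|y|\le n^{-1/8}$, gives
\[ S(y)-S(0)=-\Lambda_*y^2-\tfrac13\Lambda_*y^4+a'ny/\Lambda_*+o(1). \]
With $y_0=a'n/(2\Lambda_*^2)$ one checks that $x=\sqrt{2\Lambda_*}\,(y-y_0)$. So $b(n,k)$ is asymptotic to $\exp(-x^2/2-\Lambda_*y^4/3)$ times a factor that depends only on $n$.

By concavity, $S(y)\le S(0)-cn^{5/12}$ for $|y|>n^{-1/8}$. Since $b\le e^S$, these degrees contribute negligibly to $\sum_kb(n,k)$. The degrees are spaced by $2/g$, so summing over the remaining ones gives the stated normalization.
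\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
By Lemmas \ref{sizes} and \ref{sum}, and since $s\le n$, the factor $\varphi_0\Theta$ lies between $n^{-C}$ and $1$. So $\log b(n,k)=S+O(\log n)$, and (a) follows from Lemma \ref{bulk}.

In (b), bounded $\ell$ is covered by Theorem \ref{main}(c), so let $\ell\to\infty$. We now work on the ray $\alpha=\varrho\beta$ instead of at the saddle point. There $E(v)=\beta(\kappa m-j)/\kappa$, so all multisets counted by $b_\infty(\ell)$ are equally likely. Choose $\beta$ so that $\E(\kappa Y_1-Y_2)=\ell$. Then $\beta\to0$, $N\asymp B^2$, and $(n,k)=\E Y+s'v_0$ for some real $s'$. Apply Lemma \ref{llt}, truncating at $|i-s'|\le C\tau\log N$ as before. With \eqref{delete} this gives
\[ \frac{b(n,k)}{b_\infty(\ell)}=\frac{\sum_{i\ge0}P((n,k)-iv_0)}{\sum_{i\in\Z}P((n,k)-iv_0)}=\Phi(s'/\tau)+o(1). \]

To compute $s'/\tau$, regard $U$ and $V$ as linear forms on $\mathbb R^2$. Then $E=\alpha U+\beta V$, and we put $T=\alpha U-\beta V$ and $\Lambda=a/(\alpha\beta)$. By Lemma \ref{expand},
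\[ \E E(Y)\sim2\Lambda,\qquad\E T(Y)\sim a'(1/\alpha+1/\beta), \]
and the covariance matrix of $(E(Y),T(Y))$ is $\Lambda(\mathrm{diag}(6,2)+o(1))$. Since $E(v_0)=0$ and $T(v_0)>0$, we get $1/\tau\sim T(v_0)/\sqrt{2\Lambda}$. Hence
\[ s'/\tau=(1+o(1))\big(T(n,k)-\E T(Y)\big)/\sqrt{2\Lambda}. \]
Now $T(n,k)=\beta n(y-y_c)/(1+y_c)$, and $E(n,k)=\beta n(1-y_cy)/(1+y_c)\sim2\Lambda$. Eliminating $\beta$ gives
\[ \frac{T(n,k)}{\sqrt{2\Lambda}}=(1+o(1))\Big(\frac{2a}{1-y_c^2}\Big)^{1/6}\frac{n^{1/3}(y-y_c)}{(1-y_cy)^{2/3}},\qquad\frac{\E T(Y)}{\sqrt{2\Lambda}}\to\frac{\delta\zeta(2)}{\sqrt{2a(1-y_c^2)}}. \]
If $n^{1/3}(y-y_c)$ stays bounded, then $s'/\tau-\xi\to0$. If it tends to $\pm\infty$, then so do both $s'/\tau$ and $\xi$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
We start with unimodality, and we treat the lower half by the classical $\mathfrak{sl}_2$ argument \cite{st}. Let $V_m$ be the irreducible representation of dimension $rm$, placed in degree $m$. The coefficient of $t^n$ in $M_{3,r}$ is the sum over $h\ge1$ of $q^{3h}$ times the character of the degree $n$ piece of $\mathrm{Sym}^h(\bigoplus_mV_m)$. In any finite dimensional representation, the multiplicity of a weight $w<0$ is at most that of $w+2$. So $b(n,k)\le b(n,k+1)$ for $2k\le rn$.

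At the other end there is a part with $\kappa m-j=1$, namely $(2,3)$ if $r=1$ and $(1,r)$ if $r\ge2$. So $b_\infty$ is nondecreasing, and $b(n,k)$ is nonincreasing in $k$ in the range $\ell\le n/2$. By Theorem \ref{main}(b) the sequence is positive and log-concave on an interval that overlaps both of these ranges. Hence it is unimodal.

It remains to find the sign of $b(n,k)^2-b(n,k-1)b(n,k+1)$ for $k<n^{3/10}$. Suppose first that $k\le n^{1/5}$. The $h$th term of the sum in Theorem \ref{main}(a) is
\[ \frac{n^{h-1}}{h!\,(h-1)!}\binom{k-h-1}{h-1}. \]
The ratio of each term to the next is at most $k^4/n$, so the last term dominates. Thus, throughout this range,
\[ \frac{b(n,2h+1)}{b(n,2h)}\sim h\ll n^{1/5},\qquad\frac{b(n,2h+2)}{b(n,2h+1)}\sim\frac n{h^2(h+1)}\gg n^{2/5}. \]
So the sign is $(-1)^k$, as claimed.

Now let $n^{1/5}\le k\le n^{3/10}$. By Lemma \ref{sizes} we have $\gamma>1$ and $\tau^2\asymp k$, and each of $\beta$, $e^{-\gamma}$, $1/N$ is $O(n^{-c})$. In particular $s\to0$ and $\Theta\to1$. The parts with $j=2$ dominate in \eqref{mean}, so $n\sim e^{-2\gamma}B^2$ and $k\sim2e^{-2\gamma}B$. Therefore
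\begin{equation}\label{lambda}
\lambda=Be^{-3\gamma}\sim k^2/(4\sqrt n).
\end{equation}
If $\lambda\ge C\log n$ with $C$ large, then $k>k_n$ and $\chi\log N=o(\tau^{-2})$. So the sign is positive by \eqref{turan}.

Assume then that $\lambda\le C\log n$. We evaluate the second major arc, which is centred at $(0,\pi)$. For $\|\theta\|\le N^{-2/5}$,
\[ \frac{\widehat P(\theta+(0,\pi))}{\widehat P(\theta)}=\prod_{v\ne v_0,\ j\text{ odd}}\frac{1-e^{-E(v)+\ii\theta\cdot v}}{1+e^{-E(v)+\ii\theta\cdot v}}=\exp\big(-2\lambda\big(1+O(\|\theta\|+\beta+e^{-2\gamma})\big)\big), \]
because the parts with $j=3$ dominate the product. The right side is $(1+o(1))e^{-2\lambda}$. It follows that
\[ P''(z)=(-1)^{z_2}e^{-2\lambda}\big(\varphi(z)+o(\varphi_0)\big). \]

Split $Q=Q'+Q''$ according to $P=P'+P''$. As $\Prob(G=0)\to1$, for $|k'-k|\le1$ we have
\[ Q'(k')\sim\varphi_0,\qquad Q''(k')\sim(-1)^{k'}e^{-2\lambda}\varphi_0. \]
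Averaging the first estimate of Lemma \ref{llt} over $G$ gives $\Delta_hQ'(k)=\G^{(h)}(0)+o(\varphi_0\tau^{-h})$. So \eqref{turan} for $Q'$, together with Lemma \ref{sum}, gives $Q'(k)^2-Q'(k-1)Q'(k+1)\asymp\varphi_0^2/k$. Altogether
\[ \frac{Q(k)^2-Q(k-1)Q(k+1)}{\varphi_0^2}=\frac{c_{n,k}}k+(4+o(1))(-1)^ke^{-2\lambda},\qquad c_{n,k}\asymp1. \]
This is positive for even $k$. By \eqref{lambda}, $ke^{-2\lambda}\to\infty$ if $k\le(1-\eta)k_n$, and $ke^{-2\lambda}\to0$ if $k\ge(1+\eta)k_n$. This gives the sign for odd $k$.
\end{proof}

\begin{ex}\label{counter} Unimodality fails for $\delta=3$, $r=7$, $n=4$. Write $[m]=1+z+\dots+z^{m-1}$, and write $\binom mh_z$ for the Gaussian binomial coefficient. Sorting the multisets by the first coordinates of their parts gives
\[ \sum_kb(4,k)z^k=z^8\binom{10}4_z+z^6[14]\binom82_z+z^4\binom{15}2_z+z^4[21][7]+z^2[28]. \]
For $k=18,19,20$ the five terms contribute $(16,16,18)$, $(28,28,27)$, $(7,6,6)$, $(7,7,7)$ and $(1,1,1)$. So $b(4,k)$ takes the consecutive values $59,58,59$.
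\end{ex}

\section{Final Remarks.}

\paragraph{\textbf{Condensation}.} For $\Hilb^n(\C^3)$ the degree $d$ runs from $4-n$ to $3n$, and the transition occurs at $d=n/3$. The part $v_0$ corresponds to the factor $(1-q^3t)^{-1}$, which comes from $\Hilb^1(\C^3)=\C^3$. The stable numbers $b_\infty(\ell)$ are the coefficients of $\prod_{h\ge1}(1-z^h)^{-\lfloor h/2\rfloor-1}$. The invariants equal them for $d\ge2n$, and by Theorem \ref{tails}(b) they remain asymptotic to them down to $d=n/3$, apart from a window of width about $n^{2/3}$. At the transition $I$ has a continuous derivative, but its second derivative jumps.

\paragraph{\textbf{The top degrees}.} The constant $\ell_0$ in Theorem \ref{shape} cannot be removed. For $r=1$ the stable sequence begins $1,1,3$, so log-concavity fails at $\ell=1$ for every large $n$.

\paragraph{\textbf{What is left open}.} Example \ref{counter} shows that unimodality for all $n$ is false in general rank. We do not know whether it holds for all $n$ when $r=1$, and we have not computed how large $n$ must be in Theorem \ref{shape}. For the non-geometric value $\delta=1$, Theorem \ref{main} does not treat $y\to1$. When $r=1$ that is the regime of unbalanced bipartite partitions studied in \cite{b}.

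\begin{thebibliography}{99}

\bibitem{bd} L. B\'aez-Duarte, \emph{Hardy--Ramanujan's asymptotic formula for partitions and the central limit theorem}, Adv. Math. 125 (1997), 114--120.

\bibitem{bbs} K. Behrend, J. Bryan, B. Szendr\H oi, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. 192 (2013), 111--160.

\bibitem{b} J. Bureaux, \emph{Partitions of large unbalanced bipartites}, arXiv:1401.8169.

\bibitem{cjz} E. R. Canfield, S. Janson, D. Zeilberger, \emph{The Mahonian probability distribution on words is asymptotically normal}, arXiv:0908.2089.

\bibitem{crr} A. Cazzaniga, D. Ralaivaosaona, A. T. Ricolfi, \emph{Higher rank motivic Donaldson--Thomas invariants of $\mathbb A^3$ via wall-crossing, and asymptotics}, Math. Proc. Cambridge Philos. Soc. 174 (2023), 97--122.

\bibitem{el} P. Erd\H os, J. Lehner, \emph{The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. 8 (1941), 335--345.

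\bibitem{f} B. Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. 337 (1993), 703--735.

\bibitem{hm} J. A. Harvey, G. Moore, \emph{On the algebras of BPS states}, Comm. Math. Phys. 197 (1998), 489--519.

\bibitem{ks} M. Kontsevich, Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011), 231--352.

\bibitem{mn} V. P. Maslov, V. E. Nazaikinskii, \emph{On the Bose--Einstein distribution and Bose condensation}, arXiv:0812.4885.

\bibitem{mpp} S. Melczer, G. Panova, R. Pemantle, \emph{Counting partitions inside a rectangle}, arXiv:1805.08375.

\bibitem{m} A. Morrison, \emph{A Gaussian distribution for refined DT invariants and 3D partitions}, Comm. Math. Phys. 331 (2014), 1029--1039.

\bibitem{or} A. Okounkov, N. Reshetikhin, \emph{Random skew plane partitions and the Pearcey process}, Comm. Math. Phys. 269 (2007), 571--609.

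\bibitem{st} R. P. Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. 576 (1989), 500--535.

\bibitem{sz} G. Szekeres, \emph{Some asymptotic formulae in the theory of partitions (II)}, Quart. J. Math. 4 (1953), 96--111.

\bibitem{w2} E. M. Wright, \emph{Partitions of large bipartites}, Amer. J. Math. 80 (1958), 643--658.

\end{thebibliography}

\end{document}
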